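\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\aff}{\operatorname{aff}}

\begin{document}

\title[Shears and Local Averages]{Shears, Local Averages, and Scissors
Congruence with Mixed Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodwillie showed that the Grothendieck ring of Euclidean polytopes of mixed
dimensions is a polynomial ring in one variable over the scissors congruence
ring. We give a short, self-contained proof. The isomorphism comes from
averaging functions over small balls. The real vector space structure on
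scissors congruence groups, which the original proof takes as a deep input,
comes from the action of shears on prisms. We also shorten the proof that
Goodwillie's $\star$-product makes a groupoid.
\end{abstract}

\maketitle
\tableofcontents

\parskip=4pt
\parindent=0cm

\section*{Introduction}

Let $P\mapsto [P]_n\in E_n$ be the universal isometry-invariant valuation of
polytopes in $\R^n$, where polytopes of every dimension up to $n$ are counted.
Cartesian product turns $E=\bigoplus E_n$ into a commutative graded ring. If
$p\in E_1$ is the class of a point, then $\hat E=E/pE$ is the classical
scissors congruence ring. Goodwillie \cite[\S7.1.1]{G} determined $E$ in terms
of $\hat E$: there is an isomorphism of graded rings
$$
\alpha:E\longrightarrow \hat E[x]
$$
that takes $p$ to $x$ and reduces modulo $x$ to the quotient map. His main
tool is a product $F\star G$ of multiplicative valuations. He showed that it
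makes the multiplicative valuations of cones into a groupoid, which acts on
those of polytopes \cite[\S3]{G}. We reprove both results in full generality
(Theorems \ref{main} and \ref{groupoid}).

The proof of the splitting in \cite{G} has two ingredients. One is the theory
of valuations of cones, including duality, external angles, and the
$\star$-product. The other, which is quoted, is a theorem of Jessen and Thorup
\cite{JT} and of Sah \cite{Sah}: in positive dimensions the translational
scissors congruence groups are real vector spaces, and their product is
bilinear over $\R$. We remove the first ingredient and give a proof of the
second in about a page.

The first is replaced by a decomposition of functions. Call a polyhedral step
function on an affine subspace \emph{balanced} if its value at each point is
its mean over a small ball about that point. Every polyhedral step function on
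$\R^n$ is a sum of balanced functions on affine subspaces in exactly one way.
Taking the scissors congruence class of each summand gives $\alpha$.
Uniqueness makes $\alpha$ additive, invariant, and multiplicative all at once.

The second comes from shears. A class whose signed facets cancel is a sum of
prisms in any direction one likes. A shear does not change the class of a prism
parallel to it, so such a class is fixed by all of $SL_n(\R)$. One diagonal
matrix then shows that it is a multiple of a cube. By induction the scissors
congruence group embeds in a real vector space, and its image is a subspace.

Several of the materials are old. Writing a polytope as a signed sum of
truncated prisms goes back at least to Hadwiger \cite{H}. McMullen \cite{M89}
proved the real structure theorem for mixed dimensions, and the translational
form of the splitting; for a homological treatment of the real structure see
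\cite{Du}. The closest argument to our \S\ref{real} that we know is that of
Kusejko and Parapatits \cite{KP}, who also use truncated prisms. Their proof
assumes Hadwiger's homogeneous decomposition, and a lemma of Jessen, Thorup and
Sah for moving a dilatation from one factor of a product to another. The
$SL_n(\R)$ argument, which we have not seen elsewhere, needs neither of these,
nor the canonical dissection of a simplex. Weighting faces by solid angles in
order to pass between valuations and simple valuations is due to McMullen
\cite{M77}, and Gaussian averaging is a familiar way to handle such weights
\cite{DR}.

For the groupoid theorem the saving is smaller. We keep two steps of \cite{G},
a refinement identity and a nearest-point partition, the latter going back to
\cite{M75}. The other verifications are read off from one convolution formula
on open cells. Convolution over faces is the usual setting for angle sums
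\cite{M75,BMS}, and a related coproduct on polyhedra appears in \cite{FM}.

\S\ref{functions} fixes notation. \S\ref{real} constructs the real scalars, and
\S\ref{split} proves the splitting. \S\ref{star} treats the $\star$-product
and, at its end, checks that our $\alpha$ is the same map as Goodwillie's.
The splitting does not depend on \S\ref{star}. No result about scissors
congruence is assumed.

\section{Polytopes and cones as functions}\label{functions}

This section is standard. Vector spaces are real, finite-dimensional, and
equipped with inner products. We write $V\times W$ for an orthogonal sum and
$V\ominus W$ for the orthogonal complement of $W$ in $V$. A \emph{flat} is an
affine subspace. The indicator function of a set $P$ is $i_P$, and $f\times f'$
is the function $(v,w)\mapsto f(v)f'(w)$.

\subsection{Valuations}

A \emph{polytope} is a finite union of compact convex polytopes, and a
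\emph{cone} is a finite union of closed convex polyhedral cones with apex $0$.
A \emph{valuation} of either is a function $F$, with values in an abelian
group, such that $F(\emptyset)=0$ and $F(P\cup Q)+F(P\cap Q)=F(P)+F(Q)$. Let
$\mathcal P(V)$ and $\Sigma(V)$ be the groups of functions on $V$ generated by
the indicators of polytopes and of cones respectively.

\begin{lemma}[Groemer \cite{Gr}]\label{groemer}
Valuations of polytopes (resp.\ cones) in $V$ are the same as homomorphisms out
of $\mathcal P(V)$ (resp.\ $\Sigma(V)$).
\end{lemma}

\begin{proof}
We must show that a valuation $F$ respects each linear relation among
indicators. Choose a triangulation in which the finitely many sets involved are
subcomplexes. (For cones use conical simplices, including $\{0\}$.) The
indicators of the closed simplices are linearly independent, as one sees by
looking inside a simplex of greatest dimension in a relation. So some
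homomorphism on their span agrees with $F$ on simplices. It agrees with $F$ on
all subcomplexes by induction, since a nonempty subcomplex other than a simplex
is the union of two smaller ones.
\end{proof}

In particular the Euler characteristic is a homomorphism
$\chi:\mathcal P(V)\to\Z$, and $E_n$ is the group of coinvariants of isometries
acting on $\mathcal P(\R^n)$.

A function on a flat $A$ is \emph{null} if it vanishes outside finitely many
proper subflats of $A$. Let $\hat\Pi(V)$ be $\mathcal P(V)$ modulo null
functions and translations, and let $[P]$ be the class of $i_P$. Then
$\hat E_n=E_n/pE_{n-1}$ is the group of coinvariants of $O_n$ acting on
$\hat\Pi(\R^n)$. The dilatation $v\mapsto\lambda v$, for $\lambda>0$, induces
an automorphism $\Delta(\lambda)$ of each of these groups.

\subsection{Cells and germs}

A \emph{cell} is a nonempty set defined by finitely many affine equations and
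strict affine inequalities. Thus our cells are relatively open. A cell is
\emph{conical} if the defining functions can be taken linear. The indicators of
bounded cells generate $\mathcal P(V)$, and those of conical cells generate
$\Sigma(V)$.

For $f$ in either group and $v\in V$, define $\nu_vf\in\Sigma(V)$ by
$$
\nu_vf(w)=\lim_{\varepsilon\downarrow 0}f(v+\varepsilon w).
$$
Then $f(v+w)=\nu_vf(w)$ for all $w$ near $0$. This is clear for the indicator
of a convex polyhedron, and follows in general by linearity.

\section{The group $\hat\Pi(V)$}\label{real}

Here we show that $\hat\Pi(V)$ is a real vector space when $n=\dim V$ is
positive. The results are those of \cite{JT} and \cite{Sah}.

\subsection{Facets and prisms}

Let $u$ be a unit vector. For a convex polytope $P$, let $P^u$ be the face on
which $\langle u,-\rangle$ is greatest. There is a homomorphism
$\partial_u:\hat\Pi(V)\to\hat\Pi(u^\perp)$ such that, when $P$ is
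$n$-dimensional,
$$
\partial_u[P]=[P^u]-[P^{-u}],
$$
the two faces being translated into $u^\perp$. To define it on
$f\in\mathcal P(V)$, take the jump
$y\mapsto\nu_{y+tu}f(-u)-\nu_{y+tu}f(u)$ of $f$ across the hyperplane
$u^\perp+tu$, and add the classes of these jumps over all $t\in\R$. If $f=i_P$
with $P$ convex, the jump is null unless $P$ is $n$-dimensional and has a facet
in the hyperplane. So the sum is finite, vanishes on null functions, and has the
stated value. Put
$$
K(V)=\bigcap_u\ker\partial_u .
$$

Let $q(\lambda)$ be the class of a segment of length $\lambda$ in the line
$\R u$, and extend $q$ to an additive function on $\R$. Let
$Z_u\subset\hat\Pi(V)$ be the subgroup generated by the \emph{prisms}
$q(\lambda)\times\eta$ with $\eta\in\hat\Pi(u^\perp)$. Multiplication by a
positive integer $m$ agrees on $Z_u$ with the automorphism that stretches $u$
by the factor $m$ and fixes $u^\perp$. Hence $Z_u$ is a rational vector space.

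\begin{lemma}\label{shear}
The group $K(V)$ is contained in $Z_u$ for every $u$, and it is fixed pointwise
by $SL(V)$.
\end{lemma}

\begin{proof}
Regard $u$ as vertical. Let $B$ be a polytope that lies above $u^\perp$ and in
a non-vertical hyperplane. Write $\bar B$ for its projection to $u^\perp$, and
$c(B)\in\hat\Pi(V)$ for the class of the region between $B$ and $\bar B$. Moving
$B$ horizontally does not change $c(B)$, while raising it gives
\begin{equation}\label{raise}
c(B+\lambda u)-c(B)=q(\lambda)\times[\bar B].
\end{equation}
Now let $v$ be a unit vector with $\langle v,u\rangle>0$. For polytopes
$B\subset v^\perp$, the class of $c(B+Nu)$ modulo $Z_u$ is independent of $N$
when $N$ is large. It is a translation-invariant valuation of $B$ and vanishes
when $\dim B<n-1$. So it defines a homomorphism
$c_v:\hat\Pi(v^\perp)\to\hat\Pi(V)/Z_u$.

Up to null functions, an $n$-dimensional convex polytope above $u^\perp$ is the
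region under its upper facets minus the region under its lower facets.
Therefore every $\xi\in\hat\Pi(V)$ satisfies
$$
\xi\equiv\sum_{\langle v,u\rangle>0}c_v(\partial_v\xi)\pmod{Z_u},
$$
and $K(V)\subset Z_u$.

Consider a shear $y\mapsto y+\ell(y)u$, where $\ell$ is linear and $\ell(u)=0$.
It takes a prism of height $\lambda$ over $\bar B$, placed high enough, to the
region between some $B$ and $B+\lambda u$. By \eqref{raise} the class is
unchanged. So the shear fixes $Z_u$ pointwise, and with it $K(V)$. As $u$ and
$\ell$ vary, these shears generate $SL(V)$.
\end{proof}

\subsection{Weights}

An abelian group $M$ with operators $\Delta(\lambda)$, $\lambda>0$, is
\emph{weighted} if it is a finite direct sum of real vector spaces $M^r$,
$r\ge1$, with $\Delta(\lambda)$ acting on $M^r$ as the scalar $\lambda^r$.

\begin{lemma}\label{weights}
A subgroup of a weighted group that is stable under dilatations is a graded
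real subspace. An additive map of weighted groups that commutes with dilatations
is real-linear and preserves weights. In particular the scalars and the weights
are determined by the dilatations.
\end{lemma}

\begin{proof}
Let $N$ bound the weights. The map
$(\lambda_1,\dots,\lambda_N)\mapsto(\sum_i\lambda_i^r)_{1\le r\le N}$ has
nonzero Jacobian wherever the $\lambda_i$ are distinct, by Vandermonde's
formula. So the additive subgroup of $\R^N$ generated by the vectors
$(\lambda,\dots,\lambda^N)$, $\lambda>0$, contains an open set and is all of
$\R^N$. Thus for any reals $a_1,\dots,a_N$ there is an integer combination of
dilatations, independent of $M$, that acts on each $M^r$ as $a_r$. All the
assertions follow.
\end{proof}

\subsection{The real structure}

Given an orthonormal basis, a \emph{box} is a product of segments of positive
length parallel to the basis vectors.

\begin{thm}\label{JTS}
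Let $n=\dim V\ge1$. The map
$$
(\vol,(\partial_u)):\hat\Pi(V)\longrightarrow
\R\oplus\bigoplus_u\hat\Pi(u^\perp)
$$
is injective. The group $\hat\Pi(V)$ is weighted, with weights at most $n$, and
for any orthonormal basis its summand of weight $n$ is generated by boxes.
\end{thm}

\begin{proof}
If $n=1$ then length is an isomorphism $\hat\Pi(V)\cong\R$, and
$\partial_u=0$. Let $n>1$ and argue by induction. Fix an orthonormal basis, and
let $u$ be one of its vectors.

Take $\xi\in K(V)$. By Lemma \ref{shear} and the inductive hypothesis,
$\xi=\xi_1+\dots+\xi_{n-1}$, where $\xi_r$ is a sum of prisms
$q(\lambda)\times\eta$ with $\eta$ of weight $r$. Let $g\in SL(V)$ multiply
$u^\perp$ by $2$ and $u$ by $2^{1-n}$. In the rational vector space $Z_u$ we
have
$$
g\xi_r=2^{\,r+1-n}\xi_r .
$$
These eigenvalues are distinct, and $g\xi=\xi$ by Lemma \ref{shear}. Hence
$\xi=\xi_{n-1}$, which by induction is an integer combination of boxes.

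Conversely every box lies in $K(V)$, since its opposite facets cancel. So
diagonal matrices of determinant one fix its class, and a box of volume $a$ has
the same class as $q(a)\times[\text{unit cube}]$. Since $q$ is additive, volume
is injective on $K(V)$. This is the first assertion.

The target of the injection is weighted, with $\R$ in weight $n$ and the other
summands in weights less than $n$. The injection commutes with dilatations. By
Lemma \ref{weights} its image is a graded real subspace. Thus $\hat\Pi(V)$ is
weighted, and its part of weight $n$ is $K(V)$.
\end{proof}

\begin{cor}\label{algebra}
For $n\ge1$ the group $\hat E_n$ is weighted, and
$\hat E_\R=\R\oplus\hat E_1\oplus\hat E_2\oplus\cdots$ is an $\R$-algebra
containing $\hat E$ as a subring.
\end{cor}

\begin{proof}
The kernel of $\hat\Pi(\R^n)\to\hat E_n$ is stable under dilatations, so the
first assertion follows from Lemma \ref{weights}. For the second it suffices, by
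symmetry, to show that
$$
\zeta=(a\xi)\times\eta-a(\xi\times\eta)\in\hat\Pi(V\times W)
$$
is zero when $a\in\R$, $\xi\in\hat\Pi(V)$, $\eta\in\hat\Pi(W)$, and $V,W\neq0$.
Use induction on $\dim V+\dim W$. Volume is linear and multiplicative, so
$\vol\zeta=0$. The class $\partial_u(\xi\times\eta)$ is
$\partial_u\xi\times\eta$ if $u\in V$, is $\xi\times\partial_u\eta$ if
$u\in W$, and is zero otherwise. It is also zero if $u$ lies in a factor of
dimension one. So $\partial_u\zeta=0$ in all cases, by induction and the
linearity of $\partial_u$. Theorem \ref{JTS} gives $\zeta=0$.
\end{proof}

\section{The splitting of $E$}\label{split}

We first split the space of real-valued step functions, before any group has
acted on it. Then we pass to scissors congruence classes.

\subsection{Balanced functions}

For a flat $A\subset V$ let $C(A)\subset C(V)$ be the real span of the
indicators of polytopes in $A$. For $f\in C(A)$ and $v\in A$, let $\rho_Af(v)$
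be the mean of $f$ over a sufficiently small ball in $A$ centered at $v$. Off
$A$ put $\rho_Af=0$. If $P\subset A$ is convex then $\rho_Ai_P$ vanishes outside
$P$ and is constant on the relative interior of each face. So $\rho_A$ maps
$C(A)$ to itself. It kills null functions, and $f-\rho_Af$ is always null.
Hence $\rho_A$ is a projection. Call its image $B(A)$ the space of
\emph{balanced} functions on $A$.

\begin{lemma}\label{balanced}
We have $C(V)=\bigoplus_AB(A)$, the sum being over all flats in $V$. If
$f\in B(A)$ and $f'\in B(A')$ then $f\times f'\in B(A\times A')$.
\end{lemma}

\begin{proof}
If $P$ is convex with affine hull $A$, then $i_P-\rho_Ai_P$ is a linear
combination of indicators of proper faces of $P$. By induction on $\dim P$, the
$B(A)$ span $C(V)$.

Suppose that $\sum f_A=0$ with $f_A\in B(A)$ not all zero. Choose $A$ of
greatest dimension with $f_A\ne0$. The other terms restrict to null functions
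on $A$. So $f_A$ is null, and $f_A=\rho_Af_A=0$, a contradiction.

Finally, $\nu_vf$ is constant along rays. So $\rho_Af(v)$ is also the mean of
$\nu_vf$ for the standard Gaussian measure on the vector space parallel to $A$.
On an orthogonal sum this measure is the product of the measures on the
summands. Thus $\rho_{A\times A'}(f\times f')=\rho_Af\times\rho_{A'}f'$.
\end{proof}

Write $f_A$ for the component of $f$ in $B(A)$. For example, the indicator of a
closed segment has three components: $\frac12$ at each endpoint, and the
function equal to $1$ inside the segment and $\frac12$ at its ends. By
uniqueness the decomposition commutes with isometries and dilatations, and
\begin{equation}\label{product}
(f\times f')_{A\times A'}=f_A\times f'_{A'},
\end{equation}
these being the only components of $f\times f'$.

\subsection{The isomorphism}

Let $A$ be a flat of dimension $j$. Identify it isometrically with $\R^j$; the
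choice will not matter. Integration of step functions against the finitely
additive measure ``class in $\hat E_j$'' is a real-linear map
$$
\tau_A:C(A)\to\hat E_\R,\qquad \tau_A(f)=\sum_{a\ne0}a\,[f^{-1}(a)].
$$
It kills null functions. By Corollary \ref{algebra},
$\tau_{A\times A'}(f\times f')=\tau_A(f)\tau_{A'}(f')$. For
$f\in\mathcal P(\R^n)$ define
\begin{equation}\label{alpha}
\alpha(f)=\sum_A\tau_A(f_A)\,x^{\,n-\dim A}\in\hat E_\R[x],
\end{equation}
and give $x$ degree one.

\begin{thm}\label{main}
Formula \eqref{alpha} defines an isomorphism of graded rings
$\alpha:E\to\hat E[x]$. It takes $p$ to $x$, and modulo $x$ it is the quotient
map $E\to\hat E$. In particular $p$ is not a zero-divisor, the quotient map is
split by a graded ring map, and $E_n\cong\bigoplus_{j=0}^n\hat E_j$.
\end{thm}

\begin{proof}
The formula is additive in $f$ and invariant under isometries, so it is defined
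on $E_n$. By \eqref{product} it gives a graded ring map $E\to\hat E_\R[x]$, and
clearly $\alpha(p)=x$. The term free of $x$ is the class of $f$ in $\hat E_n$,
because $f-f_{\R^n}$ is null.

To see that $\alpha$ lands in $\hat E[x]$ we need only examine the coefficient
of $x^n$. This is the real number $\alpha_0(f)=\sum_vf_{\{v\}}(v)$, which is
unchanged when $f$ is dilated. For $n\ge1$ the operator $\Delta(2)-1$ is
surjective on the weighted group $\hat E_n=E_n/pE_{n-1}$. Since $\Delta(2)$
commutes with multiplication by $p$, induction gives
$$
E_n=\Z p^n+(\Delta(2)-1)E_n .
$$
Both $\alpha_0$ and $\chi$ take $p^n$ to $1$ and kill the second term. So
$\alpha_0=\chi$, which is integer-valued.

Finally, $\alpha$ is bijective in degree $0$. Assume that it is so in degree
$n-1$. If $\xi\in E_n$ and $\alpha(\xi)=0$, then reduction modulo $x$ shows that
$\xi=p\zeta$. Then $x\alpha(\zeta)=0$, so $\zeta=0$. If $b\in\hat E[x]$ has
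degree $n$, choose $\xi\in E_n$ with $\alpha(\xi)\equiv b$ modulo $x$. Then
$b-\alpha(\xi)=x\alpha(\zeta)$ for some $\zeta\in E_{n-1}$, and
$b=\alpha(\xi+p\zeta)$.
\end{proof}

\section{The $\star$-product}\label{star}

We turn to the groupoid. Once the product is known to be additive, it can be
computed on a single open cell, where it is a convolution over faces.

\subsection{Definitions}

These are the definitions of \cite[\S3]{G}, restated by means of Lemma
\ref{groemer}. Let $k$ be a commutative ring, and let $V$ and $W$ range over the
finite-dimensional subspaces of $\R^\infty$.

An \emph{object} is a family $O_V\in k$ with $O_0=1$ and
$O_{V\times W}=O_VO_W$. A \emph{morphism} is a family of homomorphisms
$G_V:\Sigma(V)\to k$ with $G_0(i_{\{0\}})=1$ and
$G_{V\times W}(f\times f')=G_V(f)G_W(f')$. A \emph{polytope invariant} is a
family of translation-invariant homomorphisms $G_V:\mathcal P(V)\to k$
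satisfying the same two conditions. We abbreviate $G_V(i_P)$ to $G_V(P)$.

In both cases the \emph{target} of $G$ is the object $t(G)_V=G_V(\{0\})$. (For
a polytope invariant, \cite{G} calls this the location.) A morphism also has a
\emph{source}, $s(G)_V=G_V(V)$. For an object $O$, the morphism $1_O$ is given
by $(1_O)_V(f)=O_Vf(0)$; its source and target are $O$.

From now on cells are conical when $G$ is a morphism, and bounded when $G$ is a
polytope invariant. For a cell $\sigma\subset V$ let $V_\sigma$ be the vector
space parallel to $\aff\sigma$, and let $\sigma^\perp=V\ominus V_\sigma$. Put
$G(\sigma)=G_{V_\sigma}(\sigma)$, translating $\sigma$ into $V_\sigma$ if
necessary. Then
\begin{equation}\label{cells}
G_V(\sigma)=t(G)_{\sigma^\perp}\,G(\sigma),\qquad
G(\sigma\times\sigma')=G(\sigma)G(\sigma'),\qquad G(\{0\})=1.
\end{equation}
So $G$ is determined by its target and the elements $G(\sigma)$. Conversely, if
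a family of homomorphisms satisfies \eqref{cells} with some object in the role
of $t(G)$, then it is multiplicative and has that object as its target.

A finite family of disjoint cells is \emph{adapted} to $f$ if it covers the
closed support of $f$, and if for each member $\sigma$ there is a function
$\nu(\sigma,f)\in\Sigma(\sigma^\perp)$ such that
$$
\nu_vf=\nu(\sigma,f)\times i_{V_\sigma}\quad\text{for all }v\in\sigma .
$$
The open cells of a triangulation or cell structure of $P$ are adapted to
$i_P$, and then $\nu(\sigma,i_P)$ is the indicator of the normal cone
$\nu(\sigma,P)$ of \cite{G}.

\begin{defin}
Let $F$ be a morphism, and let $G$ be a morphism or a polytope invariant with
$t(G)=s(F)$. Summing over any family adapted to $f$, set
\begin{equation}\label{def}
(F\star G)_V(f)=\sum_\sigma F_{\sigma^\perp}(\nu(\sigma,f))\,G(\sigma).
\end{equation}
\end{defin}

\subsection{The convolution formula}

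Write $\sigma\le\beta$ if $\sigma$ is the relative interior of a face of the
closure of the cell $\beta$. These cells are adapted to $i_\beta$, and
$\nu(\sigma,i_\beta)$ is the indicator of a conical cell $\beta/\sigma$ spanning
$V_\beta\ominus V_\sigma$. It is cut out of that space by the linear parts of
those inequalities for $\beta$ which become equalities on $\sigma$. This
description shows that the faces of $\beta/\gamma$ are the cells $\sigma/\gamma$
with $\gamma\le\sigma\le\beta$, and that
$(\beta/\gamma)/(\sigma/\gamma)=\beta/\sigma$.

\begin{lemma}\label{convolution}
The sum \eqref{def} is independent of the adapted family and additive in $f$.
On a cell $\beta\subset V$ it is
\begin{equation}\label{conv}
(F\star G)_V(\beta)=t(F)_{\beta^\perp}\sum_{\sigma\le\beta}
F(\beta/\sigma)\,G(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Discard the cells with $\nu(\sigma,f)=0$; the rest partition the support of
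$f$. Two such partitions have a common refinement by intersections, which is
again adapted. If a cell $\gamma$ of the refinement lies in $\sigma$, and
$W=V_\sigma\ominus V_\gamma$, then $\nu(\gamma,f)=\nu(\sigma,f)\times i_W$.
Since $F_W(W)=t(G)_W$, we get
$$
F_{\gamma^\perp}(\nu(\gamma,f))\,G(\gamma)
=F_{\sigma^\perp}(\nu(\sigma,f))\,G_{V_\sigma}(\gamma).
$$
Summing over $\gamma\subset\sigma$ gives the term belonging to $\sigma$. This
proves independence. Any two functions have a common adapted triangulation, and
on it \eqref{def} is visibly additive. For \eqref{conv}, use the faces of
$\beta$ and apply \eqref{cells} to $F$.
\end{proof}

\subsection{The groupoid}

The dual of a convex cone $P\subset V$ is
$DP=\{w\in V:\langle v,w\rangle\le0\text{ for all }v\in P\}$. It extends to an
additive operator on $\Sigma(V)$ by the standard Euler characteristic device
(compare \cite[\S IV.1]{B}). Namely, let $Q$ be a cube centered at $0$ and put
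$$
Df(w)=f(0)-\lim_{R\to\infty}
\chi\bigl(f\cdot i_{\{v\in RQ\,:\,\langle v,w\rangle\ge1\}}\bigr).
$$
If $f=i_P$ with $P$ convex, then for large $R$ we are taking $\chi$ of a convex
polytope that is empty exactly when $w\in DP$. So $Di_P=i_{DP}$. The operator
$D$ is an involution, respects products, and exchanges $V$ with $\{0\}$. Thus
for each morphism $F$, the family $FD=\{F_V\circ D\}$ is a morphism from $t(F)$
to $s(F)$.

\begin{thm}\label{groupoid}
The objects and morphisms form a groupoid under $\star$, with identities $1_O$
and inverses $F^{-1}=FD$. The groupoid acts on polytope invariants: if $G$ is
one and $t(G)=s(F)$, then $F\star G$ is one with target $t(F)$, and the
associative law and the left identity law hold.
\end{thm}

\begin{proof}
The faces of a product are the products of faces. So \eqref{conv} shows that
$F\star G$ satisfies \eqref{cells}, with target $t(F)$ and with
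$$
(F\star G)(\beta)=\sum_{\sigma\le\beta}F(\beta/\sigma)\,G(\sigma).
$$
In the polytope case it is plainly translation-invariant. In the conical case
the cell $V$ is its own only face, so $s(F\star G)=s(G)$.

Both bracketings of $F\star G\star H$ have target $t(F)$ and take $\beta$ to
$$
\sum_{\gamma\le\sigma\le\beta}F(\beta/\sigma)\,G(\sigma/\gamma)\,H(\gamma).
$$
A morphism $1_O$ vanishes on cells not containing $0$. Now $\beta/\sigma$
contains $0$ only when $\sigma=\beta$, so $1_{t(G)}\star G=G$. A conical cell
$\beta$ has just one face $W$ containing $0$. This is a vector subspace, and
$\beta=(\beta/W)\times W$. So
$(F\star1_{s(F)})(\beta)=F(\beta/W)F(W)=F(\beta)$.

Lastly let $P\subset V$ be a closed convex cone, and let $\sigma$ run over its
open faces. The vectors whose nearest point in $P$ lies in $\sigma$ form the set
$D\nu(\sigma,P)\times\sigma$, the dual being taken in $\sigma^\perp$. These sets
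partition $V$, so
$$
(FD\star F)_V(P)=\sum_\sigma F_V\bigl(D\nu(\sigma,P)\times\sigma\bigr)=F_V(V).
$$
Hence $FD\star F=1_{s(F)}$. Replacing $F$ by $FD$ gives $F\star FD=1_{t(F)}$.
\end{proof}

All of these constructions commute with isometries. So the theorem restricts to
the isometry-invariant objects, morphisms and polytope invariants.

\subsection{Relation with Goodwillie's formula}

For $f\in\Sigma(V)$ let $\mathcal U_V(f)$ be the Gaussian mean of $f$. This is
the conical volume, a real-valued morphism whose source is the constant object
$1$. Its inverse $\mathcal W=\mathcal UD$ is the dual volume. The next formula
is the definition of $\alpha$ in \cite{G}.

\begin{prop}
For a triangulated polytope $P\subset\R^n$,
$$
\alpha([P]_n)=\sum_\sigma\mathcal W(\nu(\sigma,P))\,[\sigma]\,x^{\,n-\dim\sigma},
$$
where $\sigma$ runs over the simplices and $[\sigma]$ is the class in
$\hat E_{\dim\sigma}$.
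\end{prop}

\begin{proof}
Fix $v\in\R^n$. The germs at $v$ of the open simplices $\sigma$ whose closures
contain $v$ define conical cells adapted to $\nu_vi_P$, with the same normal
cones $\nu(\sigma,P)$. Evaluating $1_1=\mathcal W\star\mathcal U$ on $\nu_vi_P$
therefore gives
$$
i_P(v)=\sum_\sigma\mathcal W(\nu(\sigma,P))\;(\rho_{\aff\sigma}\,i_\sigma)(v).
$$
This writes $i_P$ as a sum of balanced functions. Substitute it in
\eqref{alpha}.
\end{proof}

\end{document}
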